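\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Plen}{\mathbf P^{\rm len}_n}
\newcommand{\Elen}{\mathbf E^{\rm len}_n}
\newcommand{\Parea}{\mathbf P^{\rm area}_L}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Random walk excursions with a prescribed area:\\ finite variance, stable limits and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a functional limit theorem for the excursion of an integer-valued random walk conditioned on the exact value of its area. It holds for every walk attracted to a strictly stable law with positivity parameter in $(0,1)$ and index $\alpha>(\sqrt{17}-1)/4$. In particular it holds for all centered walks with finite variance. This was conjectured by Carmona and P\'etr\'elis, who needed a finite fourth moment and a vanishing third moment.

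The threshold is sharp: at every index $\alpha\le(\sqrt{17}-1)/4$ there are walks for which the theorem fails. In that range we prove it under a local condition on the increments, whose exponent is optimal. We also find the exact asymptotics of the probability of the conditioning event.
\end{abstract}

\section{Introduction and main results}

Let $X_1,X_2,\dots$ be independent copies of an integer-valued random variable $X$. Put $S_0=A_0=0$ and
\[
S_n=\sum_{i=1}^nX_i,\qquad A_n=\sum_{i=1}^nS_i,\qquad \tau=\inf\{n\ge1:S_n\le0\}.
\]
With $\cH_n=\{\tau=n,\,S_n=0\}$, the excursions of length $n$ and of area $L$ have the laws
\[
\Plen=\PP(\,\cdot\mid\cH_n),\qquad \Parea=\PP(\,\cdot\mid A_\tau=L,\ S_\tau=0).
\]
We write $u_n=\PP(\cH_n)$ and $v_L=\PP(A_\tau=L,\,S_\tau=0)$.

The scaling limit under $\Plen$ is due to Sohier \cite{So} in the Gaussian case and to Caravenna and Chaumont \cite{CC} in the stable case. Denisov, Kolb and Wachtel \cite{DKW} proved a local limit theorem for the area of an excursion of given length when the variance is finite. Carmona and P\'etr\'elis \cite{CP} then obtained the scaling limit under $\Parea$, together with $v_L\sim CL^{-4/3}$, for centered walks with
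\begin{equation}\label{old}
\EE X^4<\infty\quad\text{and}\quad\EE X^3=0.
\end{equation}
They conjectured that finite variance is enough. We know of no later weakening of \eqref{old}. Related work concerns the non-local tail of the area \cite{Vy}, or walks with negative drift \cite{PW,DPW}.

We prove the conjecture as a special case of a theorem on asymptotically stable walks. Our standing assumption is the following.
\begin{itemize}
\item[(S)] There are $c_n>0$ such that $S_n/c_n\Rightarrow Y_1$, where $Y$ is a strictly stable process with index $\alpha\in(0,2]$ and $\rho:=\PP(Y_1>0)\in(0,1)$.
\end{itemize}
We take $c_n=c(n)$, where $c$ is an increasing homeomorphism of $[0,\infty)$, regularly varying with index $1/\alpha$, and $c(1)=1$. The time scale $\ell=\ell(L)$ is defined by
\[
\ell\,c(\ell)=L.
\]
After dividing $X$ by an integer, we may assume that its support generates $\Z$. Let $d$ be the largest integer such that $X\in b+d\Z$ a.s.\ for some $b\in\Z$; then $\gcd(b,d)=1$. Put $d'=d$ if $d$ is odd and $d'=d/2$ if $d$ is even. Excursion lengths are multiples of $d$ and areas are multiples of $d'$ (see Section \ref{s:sum}). Limits of conditioned laws, and of $u_n$ and $v_L$, are taken along these multiples.

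Let $g$ be the density of $Y_1$, and put $\kappa_0=g(0)\PP(S_\tau<0)>0$. Let $e$ be the normalized excursion of $Y$, that is, its bridge of length $1$ from $0$ to $0$ conditioned to stay positive. For each $t\in(0,1)$ one has $e_t>0$ a.s. Write $S^n_t=S_{\fl{nt}}/c_n$. By \cite[Theorem 2.4 and Proposition 4.1]{CC}, assumption (S) implies
\begin{equation}\label{CC}
u_n\sim\frac{d\,\kappa_0}{nc_n},\qquad\text{and}\qquad (S^n_t)_{t\in[0,1]}\Rightarrow e\quad\text{under }\Plen .
\end{equation}
Processes converge in the Skorokhod $J_1$ topology throughout. The proof in \cite{CC} is written for $d=1$, and we deduce the periodic case in Appendix \ref{app}.

To define the limit, put
\[
A(e)=\int_0^1e_t\,dt,\qquad M=\EE\big[A(e)^{1/(1+\alpha)}\big].
\]
We shall see that $M<\infty$. Let $e^*$ have the law of $e$ biased by $A(e)^{1/(1+\alpha)}/M$, and set
\[
R=A(e^*)^{-\alpha/(1+\alpha)},\qquad \cE_t=R^{1/\alpha}\,e^*_{(t/R)\wedge1}\quad(t\ge0).
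\]
Then $\cE$ has duration $R$ and area $1$. If $Y$ is a standard Brownian motion, $\cE$ is the area-normalized Brownian excursion of \cite{CP}; see Section 8.2 there. Let $a_\cE:[0,1]\to[0,R]$ be the inverse of $t\mapsto\int_0^t\cE_u\,du$, and let $\chi_s=\tau\wedge\inf\{n\ge1:A_n>s\}$.

For small $\alpha$ we need a condition that limits the concentration of $X$ on short intervals. It depends on an exponent $\vartheta\in[0,1]$, and it is void when $\vartheta=0$.
\begin{itemize}
\item[$(\mathrm H_\vartheta)$] There is $C<\infty$ such that $\PP(x\le|X|\le x+w)\le C(w/x)^\vartheta\,\PP(|X|\ge x)$ for $1\le w\le x$.
\end{itemize}
Define
\[
\vartheta_*(\alpha)=\frac{2-\alpha-2\alpha^2}{2(1+\alpha)},\qquad \alpha_*=\frac{\sqrt{17}-1}{4}=0.7807\ldots
\]
Note that $\vartheta_*(\alpha)<1$, and that $\vartheta_*(\alpha)<0$ exactly when $\alpha>\alpha_*$.

\begin{atheo}\label{A}
Assume {\rm(S)}. If $\alpha\le\alpha_*$, assume also $(\mathrm H_\vartheta)$ for some $\vartheta>\vartheta_*(\alpha)$. Then $M<\infty$ and, as $L\to\infty$,
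\begin{equation}\label{vL}
v_L\sim\frac{\alpha}{1+\alpha}\,d'\kappa_0M\,\frac{\ell}{L^2}.
\end{equation}
Under $\Parea$ the following convergences hold jointly with $\tau/\ell\Rightarrow R$:
\begin{itemize}
\item[\rm(i)] $\big(S_{\fl{s\tau}}/c_\tau\big)_{s\in[0,1]}\Rightarrow\big(R^{-1/\alpha}\cE_{sR}\big)_{s\in[0,1]}$;
\item[\rm(ii)] $\big(S_{\fl{t\ell}\wedge\tau}/c(\ell)\big)_{t\ge0}\Rightarrow(\cE_t)_{t\ge0}$;
\item[\rm(iii)] $\big(S_{\chi_{sL}}/c(\ell)\big)_{s\in[0,1]}\Rightarrow\big(\cE_{a_\cE(s)}\big)_{s\in[0,1]}$.
\end{itemize}
\end{atheo}

If $\EE X=0$ and $\EE X^2=\sigma^2\in(0,\infty)$, the theorem applies with $Y$ a standard Brownian motion, $\ell=(L/\sigma)^{2/3}$ and $c(\ell)=\sigma^{2/3}L^{1/3}$. This is the main theorem of \cite{CP} without \eqref{old}. (The proofs there take $\sigma=1$; for other $\sigma$ the normalizations should be read as here. The inverse $\chi$ used there is left-continuous, which changes it by at most one step and does not affect a continuous limit.)

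Condition $(\mathrm H_1)$ holds if $\PP(|X|=x)=O(\PP(|X|\ge x)/x)$. For such walks Theorem \ref{A} covers every $\alpha\in(0,2]$. In general, neither threshold can be lowered or even reached.

\begin{atheo}\label{B}
For every $\alpha\in(0,\alpha_*]$ and $\rho\in(0,1)$ there is a walk with $d=1$, satisfying {\rm(S)} and $(\mathrm H_{\vartheta_*(\alpha)})$, such that along $L=2^k$ one has $L^2v_L/\ell\to\infty$ and
\[
\tau/\ell\to0,\qquad \max_{i\le\tau}S_i/c(\ell)\to\infty\qquad\text{in $\Parea$-probability}.
\]
In particular, none of the three families of processes in Theorem \ref{A} is tight.
\end{atheo}

This dichotomy resembles the one at $\alpha=1/2$ in the strong renewal theorem of Garsia and Lamperti \cite{GL}. The form of $(\mathrm H_\vartheta)$ is taken from the work of Caravenna and Doney \cite{CDo} on that problem, where the critical exponent is $1-2\alpha$. We do not claim that our condition is necessary for an individual walk.

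Section \ref{s:ext} states an extension of Theorem \ref{A}, and Section \ref{s:sketch} outlines the method. The basic estimates are in Section \ref{s:bounds}. The three theorems are proved in Sections \ref{s:A}, \ref{s:B} and \ref{s:C}.

\section{Extension to the alternating walk}\label{s:ext}

Let $\bar S_n=\sum_{i\le n}(-1)^{i+1}X_i$ and $\bar S^n_t=\bar S_{\fl{nt}}/c_n$. The pair $(S,\bar S)$ encodes the profile and the center of mass of the polymer studied in \cite{CP2}. Its limit under $\Parea$ was found in \cite[Section 2]{CP} under \eqref{old}, and the conjecture of \cite{CP} includes that result. It holds in the whole Gaussian domain of attraction.

\begin{atheo}\label{C}
Assume {\rm(S)} with $Y$ a standard Brownian motion. Let $B$ be a standard Brownian motion independent of $\cE$. Under $\Parea$, as processes indexed by $s\in[0,1]$,
\[
\frac{(S_{\fl{s\tau}},\bar S_{\fl{s\tau}})}{c_\tau}\Rightarrow\frac{(\cE_{sR},B_{sR})}{\sqrt R},
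\qquad
\frac{(S_{\chi_{sL}},\bar S_{\chi_{sL}})}{c(\ell)}\Rightarrow\big(\cE_{a_\cE(s)},B_{a_\cE(s)}\big).
\]
\end{atheo}

\section{Sketch of the proof of Theorem \ref{A}}\label{s:sketch}

We decompose according to the length $n$ of the excursion.
\begin{enumerate}
\item For $n$ of order $\ell$, we show that $a\mapsto\Elen[F(S^n);A_n=a]$ is equicontinuous after rescaling, for every bounded Lipschitz functional $F$. This turns \eqref{CC} into a local theorem. The passage from smoothness to a local theorem goes back to Davis and McDonald \cite{DM}. Dropping the positivity constraint on a short window is an idea of \cite{DKW}. Both are used in \cite{CP}. Since we keep a functional of the whole path, we need neither a tightness argument nor prior knowledge of a limiting density.
\item For $n\ll\ell$, the walk must climb to height $L/n\gg c_n$ and come back. We make it pay for both moves while keeping the full cost of positivity and of the two local constraints. Each move costs about $(nc_n/L)^{\alpha+\vartheta}$, and the sum over $n$ is negligible when $2(\alpha+\vartheta)>(2+\alpha)/(1+\alpha)$. This is the source of $\alpha_*$ and $\vartheta_*$. The estimate is in the spirit of the local large deviation bounds of \cite{CDo} for unconditioned sums.
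\item A Riemann sum over $n$ gives \eqref{vL} and (i). Continuous mappings give (ii) and (iii).
\end{enumerate}

\section{Useful bounds}\label{s:bounds}

This section uses (S) but not \eqref{CC}. The positive constants $C$ and $\kappa$ may change from line to line.

Put $Q(h)=1/c^{-1}(h)$ for $h>0$. This function is decreasing and regularly varying with index $-\alpha$, and $Q(c_n)=1/n$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give, for each $\beta<\alpha$,
\begin{equation}\label{potter}
Q(h')\le C\,(h/h')^\beta\,Q(h)\qquad(1\le h\le h').
\end{equation}
Gnedenko's theorem \cite[Theorem 4.2.1]{IL} states that
\begin{equation}\label{gned}
\sup_{x\in nb+d\Z}\big|c_n\PP(S_n=x)-d\,g(x/c_n)\big|\to0;\qquad\text{hence}\quad\sup_x\PP(S_n=x)\le C/c_n .
\end{equation}

For a path of length $n$, consider the events
\[
U_k=\{S_i>0,\ 1\le i\le k\},\qquad \hat U_k=\{S_{n-i}>S_n,\ 1\le i\le k\}.
\]
They depend on the first and on the last $k$ increments respectively, and both contain $\cH_n$ if $k<n$. Their probabilities $q_k$ and $\hat q_k$ are regularly varying with indices $\rho-1$ and $-\rho$; this classical fact is recalled in \cite[Section 3.3]{CC}. The product $\hat q_kq_{n-k}$ is the probability that $k$ is the unique minimizer of $S$ on $\{0,\dots,n\}$. Summing over $k$ and using monotonicity gives
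\begin{equation}\label{qq}
q_n\hat q_n\le 1/(n+1).
\end{equation}

\subsection{Position and area of the free walk}

Let $p_m(x,z)=\PP(S_m=x,\,A_m=z)$. The next bounds appear in \cite[Section 5.1]{CP} under \eqref{old}.

\begin{lemma}\label{fourier}
For $m\ge1$ and integers $x,z,z'$ with $z\equiv z'\pmod d$,
\[
p_m(x,z)\le\frac{C}{mc_m^2},\qquad|p_m(x,z)-p_m(x,z')|\le\frac{C|z-z'|}{m^2c_m^3}.
\]
\end{lemma}

\begin{proof}
We may take $m\ge2$. Let $\varphi$ be the characteristic function of $(X-b)/d$. Up to a translation, $(S_m,A_m)/d$ is a $\Z^2$-valued vector with characteristic function $\Phi(s,t)=\prod_{j=1}^m\varphi(s+jt)$.

By (S), $|\varphi(u/c_n)|^n\to\exp(-\kappa|u|^\alpha)$ locally uniformly in $u$. Hence $-\log|\varphi(\theta)|\sim\kappa Q(1/|\theta|)$ as $\theta\to0$. Since $d$ is maximal, $|\varphi|<1$ outside $2\pi\Z$. Writing $\|\theta\|$ for the distance from $\theta$ to $2\pi\Z$, we get
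\[
|\varphi(\theta)|\le\exp\big(-\kappa Q(1/\|\theta\|)\big).
\]
Let $|s|,|t|\le\pi$ and $r=1\wedge(|s|+m|t|)$. We claim that $\|s+jt\|\ge r/18$ for at least $m/4$ indices $j\in\{1,\dots,m\}$. If $|s|\ge2m|t|$, then $\|s+jt\|\ge|s|/2\ge r/3$ for all $j$. Otherwise put $k=\fl{m/2}\wedge\fl{\pi/|t|}$. Then
\[
\|kt\|=k|t|\ge(m|t|/3)\wedge(\pi/2)\ge r/9 .
\]
So each pair $\{j,j+k\}$ with $j\le m-k$ contains an index with the required property. There are at least $m/2$ pairs, and each index lies in at most two of them. This proves the claim.

The claim and \eqref{potter}, applied when $c_mr\ge1$, give
\[
|\Phi(s,t)|\le\exp\big(-\kappa mQ(1/r)\big)\le C\exp\big(-\kappa(c_mr)^{\alpha/2}\big).
\]
Where $r=1$, this decays faster than any power of $m$. Elsewhere we change variables to $(c_ms,mc_mt)$. We obtain
\[
\int_{[-\pi,\pi]^2}|t|^i\,|\Phi(s,t)|\,ds\,dt\le\frac{C}{mc_m^2\,(mc_m)^i}\qquad(i=0,1).
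\]
Both bounds follow by Fourier inversion.
\end{proof}

A \emph{block} is a set $I=\{u+1,\dots,u+m\}\subset\{1,\dots,n\}$ of consecutive steps. Let $(S'_m,A'_m)$ be the position and area of the walk formed by these steps. The block contributes $S'_m$ to $S_n$ and $A'_m+(n-u-m)S'_m$ to $A_n$. Given the other steps, $(S_n,A_n)$ therefore determines $(S'_m,A'_m)$. Consequently, if the event $G$ depends only on the steps outside $I$, then
\begin{equation}\label{free}
\PP(G,\ S_n=0,\ A_n=a)\le\frac{C}{mc_m^2}\,\PP(G).
\end{equation}

\subsection{Counting large moves}

An \emph{$h$-swing} is a time interval $[s,t]$ with $|S_t-S_s|\ge h$. Let $N_h(m)$ be the maximal number of $h$-swings in $[0,m]$ with disjoint interiors. For $j=1$, the first bound below is Pruitt's maximal inequality \cite{Pr}.

\begin{lemma}\label{swing}
For $m\ge1$, $j\ge0$ and $h>0$,
\[
\PP(N_h(m)\ge j)\le(CmQ(h))^j,\qquad\PP(U_m,\ N_h(m)\ge j)\le q_m\,(CmQ(h))^j .
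\]
\end{lemma}

\begin{proof}
We may take $j\ge1$ and, since $Q(1)=1$, also $h\ge1$. Let $[y]=(-1)\vee(y\wedge1)$. As $h\to\infty$ we have $S_{\fl{1/Q(h)}}/h\Rightarrow Y_1$. The convergence criterion for triangular arrays \cite[Chapter 15]{Ka} then gives
\begin{equation}\label{trunc}
\EE\big(1\wedge(X/h)^2\big)+\big|\EE\,[X/h]\big|\le CQ(h).
\end{equation}
Fix a smooth $\phi:\R\to[0,1]$ with $\phi(0)=0$ and $\phi(x)=1$ for $|x|\ge1/2$. Since
\[
|\phi(x+y)-\phi(x)-\phi'(x)[y]|\le C(1\wedge y^2),
\]
we have $|\EE\phi(x+X/h)-\phi(x)|\le CQ(h)$ for all $x$.

Let $T$ be the first time at which an $h$-swing is completed. The first time $T'$ with $|S_{T'}|\ge h/2$ satisfies $T'\le T$. For a bounded stopping time $\zeta$, optional stopping yields
\[
\PP(T\le\zeta)\le\EE\phi(S_{T'\wedge\zeta}/h)\le CQ(h)\,\EE\zeta .
\]
The first bound follows from the choice $\zeta=m$, the strong Markov property at $T$, and induction on $j$. Likewise, the second probability is at most $\PP(T\le m\wedge\tau)\,\PP(N_h(m)\ge j-1)$. It remains to note that $\EE(m\wedge\tau)=\sum_{i<m}q_i\le Cmq_m$, by Karamata's theorem and $\rho>0$.
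\end{proof}

\begin{lemma}\label{local}
For each $j\ge0$ there is $C_j<\infty$ such that, for all $n\ge1$, $a\in\Z$ and $h\ge1$,
\[
\PP(\cH_n,\ A_n=a,\ N_h(n)\ge j)\le C_j\,\frac{(nQ(h))^j}{(nc_n)^2}.
\]
\end{lemma}

\begin{proof}
Let $K=j+3$. For $n<K$ the bound follows from Lemma \ref{swing}. Otherwise split the steps into $K$ consecutive blocks whose lengths differ by at most one. Every $h$-swing contains an $(h/K)$-swing within a single block. So, on the event considered, there are $j_1+\dots+j_K=j$ such that the $i$th block contains at least $j_i$ non-overlapping $(h/K)$-swings, for each $i$.

Fix these numbers. One of the $j+1$ inner blocks has $j_i=0$, and we apply \eqref{free} to it. As $G$ we keep the swing requirements in the other blocks, the event $U$ on the first block, and the event $\hat U$ on the last. The blocks are independent. We apply Lemma \ref{swing} to each, using the reversed walk, which has the law of $-S$, for the last one. By regular variation and \eqref{qq},
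\[
\PP(G)\le C\,q_n\hat q_n\,(nQ(h))^j\le Cn^{-1}(nQ(h))^j .
\]
Multiply by $C/(nc_n^2)$ and sum over the finitely many choices of $(j_i)$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s:A}

The area $A_n$ takes its values in $\Lambda_n=bn(n+1)/2+d\Z$. To prepare for Theorem \ref{C}, we let $Z^n$ denote either $S^n$ or $(S^n,\bar S^n)$, and we suppose that
\begin{equation}\label{Z}
Z^n\Rightarrow Z\quad\text{under }\Plen,
\end{equation}
where $Z$ has first coordinate $e$. For $Z^n=S^n$ this is \eqref{CC}. Throughout, $F$ is a functional with $|F|\le1$ that is $1$-Lipschitz for the Skorokhod distance $\inf_\lambda\big(\|\lambda-\mathrm{id}\|_\infty\vee\|x-y\circ\lambda\|_\infty\big)$.

\begin{proposition}\label{llt}
Assume {\rm(S)} and \eqref{Z}. The signed measure $\EE[F(Z);A(e)\in dy]$ has a bounded continuous density $\phi_F$, and
\[
\lim_{n\to\infty}\ \sup_{a\in\Lambda_n}\Big|\frac{nc_n}{d}\,\Elen[F(Z^n);A_n=a]-\phi_F\Big(\frac a{nc_n}\Big)\Big|=0.
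\]
\end{proposition}

For $F=1$ this is a stable counterpart of the local theorem of \cite{DKW}, valid for every $\alpha\in(0,2]$. The next proposition controls short excursions.

\begin{proposition}\label{short}
Assume {\rm(S)} and $(\mathrm H_\vartheta)$ with $0\le\vartheta<1$. For every $0<\gamma<2(\alpha+\vartheta)$ there is $C<\infty$ such that
\[
\PP(\cH_n,\ A_n=L)\le\frac{C}{(nc_n)^2}\Big(\frac{nc_n}{L}\Big)^\gamma\qquad(1\le n\le\ell).
\]
\end{proposition}

\subsection{Proof of Proposition \ref{llt}}\label{s:llt}

Put $f_n(a)=\EE[F(Z^n);\cH_n,A_n=a]$. Fix $\eta\in(0,1/8)$ and set
\[
k=\fl{n/4},\qquad m=\fl{\eta^{1+\alpha}n},\qquad k'=n-k-m.
\]
We call $\{k+1,\dots,k+m\}$ the \emph{window}. Below, $n$ is large in terms of $\eta$, and constants depend on $\eta$ only where indicated.

\medskip\noindent\emph{Step 1: removing the constraint in the window.}
Let $\mathcal O=U_k\cap\hat U_{k'}\cap\{S_n=0\}$, which contains $\cH_n$. Define the frozen path $Z^\circ$ like $Z^n$, except that $S_i$ is replaced by $S_k$ for $k<i<k+m$, and the steps in the window are replaced by $0$ in the sums $\bar S_i$. Put
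\[
\tilde f_n(a)=\EE[F(Z^\circ);\mathcal O,A_n=a],
\]
\[
\mathcal B=\{S_k\le\eta c_n\}\cup\Big\{\max_{i\le m}|S_{k+i}-S_k|\vee|\bar S_{k+i}-\bar S_k|>\eta c_n\Big\}.
\]
Outside $\mathcal B$, the events $\mathcal O$ and $\cH_n$ coincide and $\|Z^n-Z^\circ\|_\infty\le\eta$. Apply \eqref{free} to the block $\{2k+1,\dots,3k\}$, keeping only $U_k$ and $\hat U_k$ from the positivity constraint. This gives
\[
|f_n(a)-\tilde f_n(a)|\le\frac{C\hat q_k}{nc_n^2}\,\big(\eta q_k+\PP(U_k\cap\mathcal B)\big).
\]
The Markov property at time $\fl{k/2}$ and \eqref{gned} show that $\PP(U_k,\,S_k\le\eta c_n)\le C\eta q_k$. The second event in $\mathcal B$ is independent of $U_k$. Apply Lemma \ref{swing} separately to the odd and the even steps of the window. The probability of that event is then at most $CmQ(\eta c_n/2)\le C\eta$. By \eqref{qq},
\begin{equation}\label{approx}
\sup_a|f_n(a)-\tilde f_n(a)|\le C\eta\,(nc_n)^{-2}.
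\end{equation}

\medskip\noindent\emph{Step 2: smoothness.}
On $\{S_n=0\}$ we have $S_i=-\sum_{i<l\le n}X_l$. On this event $F(Z^\circ)$ therefore equals a function $\tilde F$ of the steps outside the window. Conditioning on those steps gives
\[
\tilde f_n(a)=\EE\big[\tilde F\,p_m(\xi,a-\xi');\ U_k\cap\hat U_{k'}\big],
\]
where $\xi$ and $\xi'$ are integer-valued functions of the same steps and do not depend on $a$. Lemma \ref{fourier} and \eqref{qq} yield
\begin{equation}\label{lip}
|\tilde f_n(a)-\tilde f_n(a')|\le C_\eta\,|a-a'|\,(nc_n)^{-3}\qquad(a,a'\in\Lambda_n).
\end{equation}

\medskip\noindent\emph{Step 3: the limit.}
Set $\phi_{F,n}(a/(nc_n))=nc_nf_n(a)/(du_n)$ for $a\in\Lambda_n$, and interpolate linearly. By \eqref{CC} and Lemma \ref{local} with $j=0$, these functions are uniformly bounded. By \eqref{approx} and \eqref{lip}, for $n\ge n_0(\eta)$,
\[
|\phi_{F,n}(y)-\phi_{F,n}(y')|\le C\eta+C_\eta|y-y'|.
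\]
So they are uniformly equicontinuous.

On $\cH_n$ we have $A_n/(nc_n)=\int_0^1S^n_t\,dt$, a continuous functional of $S^n$. For $\psi\in C_c(\R)$, \eqref{Z} therefore gives
\[
\int\psi\,\phi_{F,n}=\Elen\Big[F(Z^n)\,\psi\Big(\frac{A_n}{nc_n}\Big)\Big]+o(1)\longrightarrow\EE\big[F(Z)\,\psi(A(e))\big].
\]
By the Arzel\`a--Ascoli theorem, $\phi_{F,n}$ converges locally uniformly to a bounded continuous density $\phi_F$ of the stated measure. Finally, $|\phi_{F,n}|\le\phi_{1,n}$, and the $\phi_{1,n}$ are tight, uniformly equicontinuous probability densities. They thus vanish at infinity uniformly in $n$, and the convergence is uniform on $\R$.\qed

\subsection{Proof of Proposition \ref{short}}

Put $h=L/n$ and $\delta=c_n/h=nc_n/L\le1$. On $\cH_n\cap\{A_n=L\}$ the maximum of the path is at least $h$, so $N_h(n)\ge2$. If $\vartheta=0$, the result follows from Lemma \ref{local} with $j=2$ and from \eqref{potter}. This already covers $\alpha>\alpha_*$.

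Now let $\vartheta>0$. Choose $\eps\in(0,1)$ and $J\in\N$ such that
\[
2(1-\eps)(\alpha+\vartheta)\ge\gamma,\qquad J\eps\alpha/2\ge\gamma .
\]
Put $w=c_n\delta^{-\eps}\ge1$ and $h'=h/(2J)$. If $w>h'$, then $\delta^{1-\eps}>1/(2J)$, and Lemma \ref{local} with $j=0$ suffices. So assume $w\le h'$. By \eqref{potter}, $nQ(w)\le C\delta^{\eps\alpha/2}$. Lemma \ref{local} with $j=J$ thus gives the required bound on $\{N_w(n)\ge J\}$. It remains to treat
\[
\mathcal D=\cH_n\cap\{A_n=L,\ N_w(n)<J\}.
\]

\medskip\noindent\emph{Step 1: two large steps and a quiet block.}
Suppose that all steps up to the time of the maximum have modulus less than $h'$. Stop the walk each time it has gained at least $h'$ since the previous stop. Each gain is less than $2h'$, so there are at least $J$ stops before the path has reached its maximum or at that time. This contradicts $N_w(n)<J$. The same argument applies to the descent. Hence on $\mathcal D$ there are $i<j$ with
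\begin{equation}\label{big}
|X_i|\ge h',\qquad|X_j|\ge h'.
\end{equation}

Let $K=J+4$ and $m=\fl{n/K}$. If $n\ge K$, split the steps into $K$ blocks of length $m$ or $m+1$. Of the $J+2$ inner blocks, at most two contain $i$ or $j$, and at most $J-1$ contain a $w$-swing. Some inner block $I$ does neither. If $n<K$, take $I=\emptyset$.

On $\mathcal D$ we have
\[
\sum_{l=1}^nX_l=0,\qquad\sum_{l=1}^n(j-l)X_l=A_n-(n+1-j)S_n=L.
\]
The partial sums within $I$ have modulus less than $w$. The contributions of $I$ to these two sums thus have modulus at most $w$ and, by summation by parts, at most $2nw$. Writing $\sum'$ for the sum over $l\notin I\cup\{i,j\}$, we get
\begin{equation}\label{two}
\Big|(j-i)X_i+\sum\nolimits'(j-l)X_l-L\Big|\le2nw,\qquad\Big|X_i+X_j+\sum\nolimits'X_l\Big|\le w .
\end{equation}
Let $G_{i,j,I}$ be the event that \eqref{big}, \eqref{two}, $U_{(i-1)\wedge m}$ and $\hat U_{(n-j)\wedge m}$ all hold. It does not involve the steps in $I$. By \eqref{free}, or trivially if $n<K$,
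\begin{equation}\label{D}
\PP(\mathcal D)\le\frac{C}{nc_n^2}\sum_{i,j,I}\PP(G_{i,j,I}).
\end{equation}

\medskip\noindent\emph{Step 2: the cost of the two steps.}
By $(\mathrm H_\vartheta)$ and \eqref{trunc}, every interval $V$ of length $v\ge1$ satisfies
\[
\PP(X\in V,\ |X|\ge h')\le C\,(v/h)^\vartheta\,Q(h).
\]
Condition on all steps except $X_i$ and $X_j$; these steps determine the two positivity events. By \eqref{two}, $X_i$ must lie in an interval of length $4nw/(j-i)$. Given $X_i$, the step $X_j$ must lie in an interval of length $2w$. Therefore
\[
\PP(G_{i,j,I})\le C\,q_{(i-1)\wedge m}\,\hat q_{(n-j)\wedge m}\Big(\frac n{j-i}\Big)^\vartheta\Big(\frac wh\Big)^{2\vartheta}Q(h)^2 .
\]
Fix $\nu$ with $\max(\rho,1-\rho,\vartheta)<\nu<1$. Potter's bounds and \eqref{qq} give
\[
\sum_{i<j}q_{(i-1)\wedge m}\,\hat q_{(n-j)\wedge m}\Big(\frac n{j-i}\Big)^\vartheta
\le\frac Cn\sum_{i<j}\Big(\frac ni\cdot\frac n{j-i}\cdot\frac n{n+1-j}\Big)^\nu\le Cn .
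\]
For the last inequality, note that one of the three denominators exceeds $n/3$, and sum freely over the other two. There are at most $K$ choices of $I$. So \eqref{D} and \eqref{potter}, with $\beta=(1-\eps)\alpha$, yield
\[
\PP(\mathcal D)\le C\,\frac{(nQ(h))^2}{(nc_n)^2}\,\delta^{2(1-\eps)\vartheta}\le C\,\frac{\delta^{2(1-\eps)(\alpha+\vartheta)}}{(nc_n)^2}\le\frac{C\delta^\gamma}{(nc_n)^2}.
\]
This proves the proposition.\qed

\subsection{Summing over the length}\label{s:sum}

Take $\vartheta=0$ if $\alpha>\alpha_*$. Otherwise decrease $\vartheta$, if needed, so that $\vartheta_*(\alpha)<\vartheta<1$. In both cases we can choose $\gamma$ with
\[
\frac{2+\alpha}{1+\alpha}=2\big(\alpha+\vartheta_*(\alpha)\big)<\gamma<2(\alpha+\vartheta).
\]
Then $\mu:=1+(\gamma-2)(1+1/\alpha)$ is positive. For each $\eps>0$, Karamata's theorem gives
\begin{equation}\label{kara}
\sum_{n\le\eps\ell}\frac{(nc_n)^{\gamma-2}}{L^\gamma}\sim\frac{\eps^\mu}{\mu}\,\frac\ell{L^2},\qquad
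\sum_{n>\ell/\eps}\frac1{(nc_n)^2}\sim\frac{\eps^{1+2/\alpha}}{1+2/\alpha}\,\frac\ell{L^2}.
\end{equation}
Use Proposition \ref{short} for $n\le\ell$, and Lemma \ref{local} with $j=0$ for $n>\ell$. We find that $v_L=O(\ell/L^2)$ and
\begin{equation}\label{tails}
\lim_{\eps\to0}\limsup_{L\to\infty}\frac{L^2}\ell\,\PP\big(A_\tau=L,\ S_\tau=0,\ \tau/\ell\notin[\eps,1/\eps]\big)=0 .
\end{equation}

Next we find the admissible lengths. Since $\gcd(b,d)=1$, the event $S_n=0$ forces $n=dk$ with $k\in\N$. Modulo $d$, the integer $bn(n+1)/2$ is then $0$ if $d$ is odd, and $kd/2$ if $d$ is even. So areas are multiples of $d'$. Moreover, for $L\in d'\N$, the set $\{n\in d\N:L\in\Lambda_n\}$ is an arithmetic progression with step $d^2/d'$.

For $n$ in this progression, put $r=n/\ell$. Uniformly for $r$ in compact subsets of $(0,\infty)$, we have $nc_n/L=r^{1+1/\alpha}+o(1)$. Proposition \ref{llt} and \eqref{CC} give, with the same uniformity,
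\[
f_n(L)=\frac{d^2\kappa_0}{L^2}\Big(r^{-2-2/\alpha}\,\phi_F(r^{-1-1/\alpha})+o(1)\Big).
\]
Let $\psi\in C_c((0,\infty))$. A Riemann sum, followed by the substitution $y=r^{-1-1/\alpha}$, yields
\begin{align}
\frac{L^2}\ell\,\EE\big[\psi(\tau/\ell)F(Z^\tau);A_\tau=L,S_\tau=0\big]
&\longrightarrow d'\kappa_0\int_0^\infty\psi(r)\,r^{-2-2/\alpha}\phi_F(r^{-1-1/\alpha})\,dr\notag\\
&=\frac{\alpha d'\kappa_0}{1+\alpha}\,\EE\Big[A(e)^{\frac1{1+\alpha}}\,\psi\big(A(e)^{-\frac\alpha{1+\alpha}}\big)F(Z)\Big].\label{riem}
\end{align}
Take $F=1$ and let $\psi\uparrow1$. Since $v_L=O(\ell/L^2)$, we get $M<\infty$. By \eqref{tails}, the convergence \eqref{riem} extends to all bounded continuous $\psi$. The choice $\psi=F=1$ proves \eqref{vL}. Dividing by \eqref{vL}, we obtain
\begin{equation}\label{joint}
(\tau/\ell,\,Z^\tau)\Rightarrow(R,Z^*)\qquad\text{under }\Parea,
\end{equation}
where $Z^*$ has the law of $Z$ biased by $A(e)^{1/(1+\alpha)}/M$. For $Z^n=S^n$ this is (i).

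\subsection{Time changes and end of the proof}\label{s:time}

By Skorokhod's representation theorem we may assume that \eqref{joint} holds almost surely. Then $c_\tau/c(\ell)\to R^{1/\alpha}$. Assertion (ii) follows from
\[
\frac{S_{\fl{t\ell}\wedge\tau}}{c(\ell)}=\frac{c_\tau}{c(\ell)}\,S^\tau_{(t\ell/\tau)\wedge1}.
\]

For (iii), put $x_L(t)=S_{1+\fl{(\tau-1)t}}/c_\tau$, which is positive on $[0,1)$. Its Skorokhod distance to $S^\tau$ is at most $1/\tau+S_1/c_\tau$. This tends to $0$ because $e^*$ is right-continuous and vanishes at $0$. Hence $x_L\to e^*$.

For a c\`adl\`ag function $x$ that is positive almost everywhere, $H_x(t)=\int_0^tx\big/\int_0^1x$ defines a homeomorphism of $[0,1]$. By bounded convergence, $H_{x_L}\to H_{e^*}$ uniformly. Since $H_{x_L}(i/(\tau-1))=A_i/L$,
\begin{equation}\label{chi}
\chi_{sL}=1+\fl{(\tau-1)H_{x_L}^{-1}(s)},\qquad S_{\chi_{sL}}/c_\tau=x_L\circ H_{x_L}^{-1}(s).
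\end{equation}
Choose increasing homeomorphisms $\lambda_L$ of $[0,1]$ such that $\lambda_L\to\mathrm{id}$ and $x_L\circ\lambda_L\to e^*$ uniformly. The homeomorphisms $\lambda'_L=H_{x_L}\circ\lambda_L\circ H_{e^*}^{-1}$ also tend uniformly to the identity, and
\[
x_L\circ H_{x_L}^{-1}\circ\lambda'_L=x_L\circ\lambda_L\circ H_{e^*}^{-1}\longrightarrow e^*\circ H_{e^*}^{-1}\quad\text{uniformly}.
\]
As $a_\cE=R\,H_{e^*}^{-1}$, multiplying by $c_\tau/c(\ell)$ proves (iii).\qed

\section{Proof of Theorem \ref{B}}\label{s:B}

Write $\vartheta_*=\vartheta_*(\alpha)\in[0,1)$ and put $\beta=\alpha+\vartheta_*=(2+\alpha)/(2+2\alpha)$. Given $\kappa_+,\kappa_->0$, define a law on $\Z\setminus\{0\}$ by
\[
\PP(X=\pm x)=\kappa\Big(\kappa_\pm\frac{\log(1+x)}{x^{1+\alpha}}+\frac{\mathbf 1\{x\text{ is a power of }2\}}{x^\beta}\Big)\qquad(x\ge1),
\]
where $\kappa$ is the normalizing constant. Clearly $d=1$.

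Since $\beta\ge\alpha$, we have $\PP(\pm X\ge x)\sim\kappa\kappa_\pm\alpha^{-1}x^{-\alpha}\log x$. As $\alpha<1$, no centering is needed, and (S) holds with $c_n\sim(n\log n)^{1/\alpha}$. Varying $\kappa_+/\kappa_-$ produces every $\rho\in(0,1)$. For $1\le w\le x$,
\[
\PP(x\le|X|\le x+w)\le C\,\frac wx\,\PP(|X|\ge x)+Cx^{-\alpha-\vartheta_*}\le C\Big(\frac wx\Big)^{\vartheta_*}\PP(|X|\ge x),
\]
so $(\mathrm H_{\vartheta_*})$ holds.

The logarithm in $c_n$ gives $\ell=o(L^{\alpha/(1+\alpha)})$, that is, $\ell/L^2=o(L^{-2\beta})$. For $L=2^k$, the excursion $(0,L,0)$ alone shows that $v_L\ge\kappa^2L^{-2\beta}$. Hence $L^2v_L/\ell\to\infty$ along this sequence.

On the other hand, Lemma \ref{local} with $j=0$ and the second relation in \eqref{kara} need only (S). For each $\eps>0$ they give
\[
\PP(A_\tau=L,\ S_\tau=0,\ \tau>\eps\ell)=O(\ell/L^2)=o(v_L).
\]
So $\tau/\ell\to0$ in $\Parea$-probability. Finally, $\max_{i\le\tau}S_i\ge L/\tau=c(\ell)\,\ell/\tau$. Since $c_\tau\le c(\ell)$ when $\tau\le\ell$, the supremum of each of the three processes tends to infinity in probability.\qed

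\section{Proof of Theorem \ref{C}}\label{s:C}

It is enough to verify \eqref{Z} for the pair.

\begin{proposition}\label{pair}
Under the assumption of Theorem \ref{C}, $(S^n,\bar S^n)\Rightarrow(e,B')$ under $\Plen$, where $B'$ is a standard Brownian motion independent of $e$.
\end{proposition}

Indeed, \eqref{joint} then holds with $Z^*=(e^*,B')$ and $B'$ independent of $e^*$. The process $B_t=\sqrt R\,B'_{t/R}$ is a Brownian motion independent of $\cE$, which gives the first convergence in Theorem \ref{C}. The limit is continuous, and in the coupling of Section \ref{s:time} we have $\chi_{sL}/\tau\to a_\cE(s)/R$ uniformly, by \eqref{chi}. Composition gives the second convergence.

\subsection{Proof of Proposition \ref{pair}}

For $i\le n/2$ put $D_i=X_{2i-1}-X_{2i}$, so that $\bar S_{2k}=D_1+\dots+D_k$. Let $\mathcal G$ be generated by the unordered pairs $\{X_{2i-1},X_{2i}\}$, together with $X_n$ if $n$ is odd. It determines all $S_{2i}$ and $|D_i|$. Call $i$ \emph{forced} if $S_{2i-2}+\min(X_{2i-1},X_{2i})\le0$. This property is $\mathcal G$-measurable.

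Given $\mathcal G$, the event $\cH_n$ constrains each pair separately, through $S_{2i-2}+X_{2i-1}>0$. So under $\Plen(\,\cdot\mid\mathcal G)$ the variables $D_i$ with $i$ unforced are independent and symmetric. In the next two steps we use cyclic shifts of the increments, as in \cite{Ve}. They preserve the measure $\PP(\,\cdot\,;S_n=0)$.

\medskip\noindent\emph{Step 1: few pairs are forced.}
Take a path in $\cH_n$ and a forced index $i$, and exchange the two steps of that pair. The new path has the same probability and ends at $0$. It satisfies $S_k\le0$ for exactly two indices $k\in\{0,\dots,n-1\}$, namely $0$ and $2i-1$. It therefore determines both $i$ and the original path.

For any path ending at $0$, the shift starting at $j$ has this property exactly when $\#\{0\le k<n:S_k\le S_j\}=2$. This happens for at most two values of $j$. By \eqref{gned} and \eqref{CC},
\[
\Elen\big[\#\{\text{forced }i\}\big]\le\frac{2\,\PP(S_n=0)}{n\,u_n}\le C .
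\]

\medskip\noindent\emph{Step 2: the quadratic variation.}
Let $V_n(t)=c_n^{-2}\sum_{i\le nt/2}D_i^2$. Under $\PP$, the $D_i$ are i.i.d.\ and symmetric, and $c_n^{-1}\sum_{i\le nt/2}D_i\Rightarrow\mathcal N(0,t)$. For symmetric null arrays this is equivalent to $V_n(t)\to t$ in probability (Raikov's theorem; see \cite[Chapter 5]{Ka}). By monotonicity the convergence is uniform on $[0,1]$.

To transfer it to $\Plen$, read indices modulo $n$ and put
\[
\Delta_n=\max_{0\le u<n}\ \max_{k\le n/8}\Big|c_n^{-2}\sum_{i=1}^k(X_{u+2i-1}-X_{u+2i})^2-\frac{2k}n\Big|.
\]
Let $\Delta'_n$ be the same maximum restricted to $u\le n/4$. It depends only on the first $\fl{n/2}$ steps. Treating even and odd $u$ separately, the previous paragraph shows that $\Delta'_n\to0$ in $\PP$-probability.

The variable $\Delta_n$ is invariant under cyclic shifts, and at most one of the $n$ shifts of a path lies in $\cH_n$. Using \eqref{gned} for the second half of the steps, we get
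\[
\PP(\cH_n,\Delta_n>\eps)\le\frac1n\PP(S_n=0,\Delta_n>\eps)\le\frac4n\PP(S_n=0,\Delta'_n>\eps)\le\frac C{nc_n}\PP(\Delta'_n>\eps)=o(u_n).
\]
For large $n$ we have $\sup_{t\le1}|V_n(t)-t|\le5\Delta_n+2/n$. This supremum thus tends to $0$ in $\Plen$-probability.

\medskip\noindent\emph{Step 3: conclusion.}
Since $e$ is continuous, \eqref{CC} implies that $\max_{i\le n}|X_i|/c_n\to0$ in $\Plen$-probability. By Step 1, deleting the forced pairs changes $\bar S^n$ and $V_n$ by amounts that tend uniformly to $0$ in probability.

Given $\mathcal G$, the remaining terms $D_i/c_n$ are independent, centered and uniformly small. By Step 2, their cumulative variance up to time $t$ tends to $t$. The functional Lindeberg theorem shows that the conditional law of their partial sum process converges in probability to Wiener measure. Finally, $S^n$ is within $\max_i|X_i|/c_n$ of the $\mathcal G$-measurable process $S_{2\fl{nt/2}}/c_n$. Together with \eqref{CC}, this gives joint convergence to independent limits.\qed

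\appendix
\section{Proof of \eqref{CC} for periodic walks}\label{app}

Let $F$ be a functional of one path, as in Section \ref{s:A}. For $n\in d\N$ and $N\ge2$ put
\[
f_{n,N}=\EE\big[F\big(S_{\fl{N\cdot}}/c_n\big);\cH_N\big],
\]
which vanishes unless $d$ divides $N$. We must show that $nc_nf_{n,n}\to d\kappa_0\EE F(e)$. We first claim that
\begin{equation}\label{slow}
nc_n\,|f_{n,N}-f_{n,n}|\to0\qquad\text{uniformly over }N\in d\N\text{ with }|N-n|\le n^{2/3}.
\end{equation}
Take $\eta,k,k'$ as in Section \ref{s:llt}, and give the window the length $m_N=N-k-k'$. Step 1 of that section does not use \eqref{CC}. We run it without the area constraint, so that \eqref{gned} replaces the factor $C/(nc_n^2)$ by $C/c_n$. This gives
\[
\Big|f_{n,N}-\EE\big[\tilde F_N\,P_{m_N}(\xi);U_k\cap\hat U_{k'}\big]\Big|\le\frac{C\eta}{nc_n}.
\]
Here $P_m(x)=\PP(S_m=x)$, $-\xi$ is the sum of the $k+k'$ outer steps, and $\tilde F_N$ is the value of $F$ at the frozen path.

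For given outer steps, the frozen paths of lengths $N$ and $n$ differ by a time change within $O(n^{-1/3})$ of the identity. So $|\tilde F_N-\tilde F_n|=O(n^{-1/3})$. Also $m_N\sim m_n$ and $m_N\equiv m_n\pmod d$, so $c_n\|P_{m_N}-P_{m_n}\|_\infty\to0$ by \eqref{gned}. Since $q_k\hat q_{k'}\le C/n$ and $\eta$ is arbitrary, \eqref{slow} follows.

Now let $S'$ be the lazy walk, which at each time stays put or takes a step of $S$, with probability $1/2$ each. It is aperiodic and satisfies (S) with the same $Y$ and the norming sequence $c(n/2)$. Its constant in \eqref{CC} is $\kappa_0/2$, because an idle first step ends the excursion at $0$. An excursion of $S'$ of length $2n$ comes from an excursion of $S$ of some length $N$, by inserting $2n-N$ idle steps in positions other than the first and the last.

When $|N-n|\le n^{2/3}$, a uniformly chosen insertion induces a time change that tends to the identity in probability, by the law of large numbers. The other values of $N$ have total probability $O(\exp(-\kappa n^{1/3}))$. Applying the aperiodic case of \eqref{CC} to $S'$, and using $u_N\le C/(nc_n)$ in this range (by \eqref{gned} and \eqref{qq}), we obtain
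\[
\frac{\kappa_0\,\EE F(e)}{4nc_n}=\sum_N\binom{2n-2}{N-2}2^{-2n}f_{n,N}+o\Big(\frac1{nc_n}\Big).
\]
The binomial weights of the multiples of $d$ add up to $1/(4d)+o(1)$. By \eqref{slow}, the right side equals $f_{n,n}/(4d)+o(1/(nc_n))$, as required.\qed

\end{document}
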